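\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MNP}{\textsc{MAX NP}}
\newcommand{\MSNP}{\textsc{MAX SNP}}
\newcommand{\MINF}{\ensuremath{\textsc{MIN F}^+\Pi_1}}
\newcommand{\MD}[1]{\textsc{Max $#1$-DNF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\pQ}{p\text{-}\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Linear and Near-Linear Kernelizations for MAX NP}
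\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parameterized complexity, kernelization, MAX NP, hashing}

\begin{abstract}
Kratsch (STACS 2009) showed that every problem in \MNP{} has a kernel with $O(k^{s+1})$ elements, where $s$ is the width of its defining formula. We show that every such problem reduces deterministically to a problem in \MNP{} of width $O(s)$ with only $O(k)$ Boolean variables and $O(k)$ constraints. If the width has to remain $s$, we obtain $O(k\log k)$ variables and constraints with one-sided error, and $O(k^{1+\min\{s,4\}/(s+1)+\eps})$ deterministically. These two reductions are kernelizations of the complete problem of width $s$. We also prove that polynomial size and a linear number of variables can be achieved when $k$ is replaced by its excess over the guarantee of Papadimitriou and Yannakakis. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the randomized bound is optimal up to a factor $k^\eps$, and Kratsch's exponent cannot be lowered for the whole class without changing the problem.
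\end{abstract}

\maketitle

\section{Introduction}

The class \MNP{} collects the maximization problems whose objective counts the tuples that satisfy an existential first-order formula. Kratsch~\cite{Kratsch} proved that the standard parameterization of each of them admits a polynomial kernelization. Say that a problem has \emph{width} $s$ if each disjunct of its defining formula contains at most $s$ literals of the solution relations. Then Kratsch's kernel has a base set of $O(k^{s+1})$ elements, whereas $O(k)$ elements suffice for the subclass \MSNP. Is the growing exponent inherent, or is it caused by the way instances are written down? Can the linear bound be extended to \MNP? Does the parameter have to be as large as $k$, given that a random assignment already achieves a constant fraction of the optimum?

To compare instances of different problems we use \MD{s}. It asks whether $k$ formulas from a list of DNFs, with at most $s$ literals per term, can be satisfied simultaneously. This problem lies in \MNP{} and has width $s$, and every problem of width $s$ is a special case of it. The \emph{order} of an instance is its number of formulas plus its number of variables. It is the size of the base set of the corresponding structure.

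\head{Our work} We improve the \MNP{} part of Kratsch's theorem in the number of elements and in the parameter; see Table~\ref{table}. Let $\Q\in\MNP$ have width $s$.

First, $\Q$ reduces deterministically to \MD{74s} with order $O(k)$. Second, $\Q$ reduces to \MD{s} itself with order $O(k\log k)$ if one-sided error is allowed. Without randomness we reach $O(k^{1+\min\{s,4\}/(s+1)+\eps})$. This exponent is below $2$ for every $s$, and it approaches $1$ as $s$ grows. For $\Q=\MD{s}$ both reductions are kernelizations in the usual sense.

Third, we replace $k$ by $\kappa=k-g(\A)$, where $g(\A)$ is the value guaranteed by the approximation algorithm of Papadimitriou and Yannakakis~\cite{PY}. This parameter is at most $k$, and it can be constant while $k$ is arbitrarily large. We still obtain instances of length $O(\kappa^{s+1})$, and instances with $O(\kappa)$ variables.

For general $\Q$ our reductions end in a problem other than $\Q$. We show that this is unavoidable for the bounds on the order. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, some problem of width $s$ has no kernel with $O(k^{s+1-\eps})$ elements. Under the same assumption \MD{s} has no kernel of order $O(k^{1-\eps})$. We do not obtain order $O(k)$ and width $s$ at the same time.

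\begin{table}[t]
\begin{tabular}{|l|l|l|l|}
\hline
Target problem & Bound & Algorithm & Reference\\
\hline
$\Q$ & $O(k^{s+1})$ elements & deterministic & \cite{Kratsch}\\
\hline
\MD{74s} & order $O(k)$ & deterministic & Theorem~\ref{thm:linear}\\
\MD{s} & order $O(k\log k)$ & one-sided error & Theorem~\ref{thm:width}\\
\MD{s} & order $O(k^{1+\min\{s,4\}/(s+1)+\eps})$ & deterministic & Theorem~\ref{thm:width}\\
\hline
\MD{s} & $O(\kappa^{s+1})$ literals & deterministic & Theorem~\ref{thm:above}\\
\MD{74s} & $O(\kappa)$ variables & deterministic & Theorem~\ref{thm:above}\\
\textsc{Max Sat} & $O(\kappa\log\kappa)$ variables & deterministic & Theorem~\ref{thm:above}\\
\hline
\end{tabular}
\medskip
\caption{Reductions from an arbitrary problem $\Q\in\MNP$ of width $s$.}\label{table}
\end{table}

\head{Related work} The other part of Kratsch's theorem concerns the class \MINF{} and rests on $d$-\textsc{Hitting Set}. Dell and van Melkebeek~\cite{DvM} showed that size $k^d$ is essentially optimal for that problem, and Abu-Khzam~\cite{AK} reduced the number of elements to $O(k^{d-1})$. Recently Sheng and Xiao~\cite{SX} obtained $O(k\log^3k)$ elements with one-sided error and $O(k^{7/4}\log^{3/2}k)$ deterministically. Theirs is the work closest to ours. They re-encode the solution by hashing and let each bucket choose its own second hash function, and we use both ideas. Kundu et al.~\cite{Kundu} encode hitting sets by cuckoo hashing, after a branching step, at the price of doubling the clause width. Both papers store the addresses of the chosen elements. We store only truth values, which is what makes a linear bound possible.

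We know of no earlier improvement of Kratsch's bound for \MNP{} in general. For \textsc{Max Sat}, which is \MD{1}, a kernel of order $O(k)$ is known~\cite[Theorem 2.16]{Book}.

Parameterization above a guarantee goes back to Mahajan and Raman~\cite{MR}, who treated \textsc{Max Sat} above half of the clauses. Alon et al.~\cite{Alon} gave polynomial kernels for constraints of bounded arity above the average. Kim and Williams~\cite{KW} and Crowston et al.~\cite{Lin} reduced the number of variables to linear. Theorem~\ref{thm:above} joins these two lines with Kratsch's theorem.

\medskip
Section~\ref{sec:prelim} fixes notation and recalls the reduction rules that we take from~\cite{Kratsch}. Section~\ref{sec:linear} proves the linear bound, and Section~\ref{sec:width} the bounds that preserve the width. Section~\ref{sec:above} treats the smaller parameter, Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:concl} lists what remains open.

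\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary. Hidden constants may depend on $\Q$ and on $\eps$.

\head{Logic and complexity classes} We use the definition of \MNP{} from~\cite{Kratsch}.

\begin{defi}[\MNP, width]
A problem $\Q$ on finite relational structures $\A=(A,R_1,\dots,R_t)$ belongs to \MNP{} if
\[\opt_\Q(\A)=\max_{\SSS}\bigl|\{\x\in A^{c_x}:(\A,\SSS)\models(\exists\y\in A^{c_y})\,\psi(\x,\y,\SSS)\}\bigr|\]
for a quantifier-free formula $\psi$ in disjunctive normal form over the relations $R_i$ and the solution relations $\SSS=(S_1,\dots,S_u)$. It has \emph{width} $s\ge1$ if no disjunct of $\psi$ contains more than $s$ occurrences of solution relations.
\end{defi}

A \emph{term} is a set of Boolean literals without a complementary pair, read as a conjunction. Such a set is also called a \emph{partial assignment}. An \emph{$s$-DNF} is a disjunction of terms with at most $s$ literals each. A clause of any length is a $1$-DNF. The problem \MD{s} is the following.

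\begin{flushleft}\begin{tabular}{ll}
\textbf{Input:}& A list of $s$-DNFs, repetitions allowed, and an integer $k$.\\
\textbf{Parameter:}& $k$.\\
\textbf{Task:}& Decide whether some assignment satisfies at least $k$ formulas of the list.
\end{tabular}\end{flushleft}

Represent formulas and variables by elements. For each sign pattern $\sigma$ of length $j\le s$, let $R_\sigma(x,y_1,\dots,y_j)$ say that formula $x$ has the term with variables $y_1,\dots,y_j$ and signs $\sigma$. With one unary solution relation, this shows that \MD{s} is in \MNP{} and has width $s$. An instance of order $N$ can be written with $O(N^{s+1})$ bits.

Conversely, let $\Q$ have width $s$ and let $A\neq\emptyset$. Regard the ground atoms $S_i(\z)$ as Boolean variables. Evaluating the relations $R_i$ turns $\psi(\x,\y,\SSS)$ into an $s$-DNF $\psi_{\x,\y}$. Put $F_\x=\bigvee_\y\psi_{\x,\y}$. The formulas $F_\x$ are computable in polynomial time, and $\opt_\Q(\A)$ is the largest number of them that can be satisfied together.

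A \emph{system} is a list of formulas that must all be satisfied. It is an instance in which $k$ is the number of formulas. A circuit with $G$ gates of fan-in two can be forced to accept by $O(G)$ clauses and auxiliary variables. We use this freely, in particular for the conditions ``at least $k$'', ``at most one'' and ``exactly one'', which have circuits of linear size.

\head{Parameterized complexity} The \emph{standard parameterization} $\pQ$ asks whether $\opt_\Q(\A)\ge k$, with parameter $k$. A \emph{compression} into a problem $\Q'$ is a polynomial-time map to an equivalent instance of $\Q'$ whose size is bounded in terms of the parameter. It is a \emph{kernelization} if $\Q'$ is the problem we started from. A randomized compression has \emph{one-sided error} if it always maps no-instances to no-instances, and maps each yes-instance to a yes-instance with probability at least $2/3$. An algorithm that has determined the answer outputs a fixed instance with that answer.

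\head{Sunflowers} A \emph{sunflower} is a family of sets whose pairwise intersections all equal one set, its \emph{core}. Among more than $s\cdot s!\,(r-1)^s$ distinct nonempty sets of size at most $s$, a sunflower with $r$ members can be found in polynomial time~\cite{ER,Kratsch}. The next two lemmas are Kratsch's reduction rules in the form that we need.

\begin{lem}\label{lem:sun}
Let $W$ be a set of variables, let $F_1,\dots,F_w$ be $s$-DNFs, and put $q=|W|+sw$. In polynomial time one can delete terms so that each $F_i$ keeps $O(q^s)$ terms and the following holds. For every assignment $\alpha$ there is an assignment that agrees with $\alpha$ on $W$ and satisfies the reduced version of each $F_i$ that $\alpha$ satisfies.
\end{lem}

\begin{proof}
While some $F_i$ has more than $s\cdot s!\,(q+1)^s$ nonempty terms, find a sunflower of $q+2$ of them and delete one member $\tau$. It suffices to check one such step for an assignment $\alpha$ that satisfies $\tau$. Let $L$ consist of the true literals over $W$ and of one true term from every other satisfied formula. Then $|L|\le q$. No literal of $L$ contradicts the core, so each contradicts at most one of the remaining $q+1$ members. Hence some member is consistent with $L$, and we change $\alpha$ to satisfy it.
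\end{proof}

\begin{lem}\label{lem:normal}
Let $\Q$ have width $s$. In polynomial time one can either decide an instance $(\A,k)$ of $\pQ$ or compute an equivalent system of $m=O(k)$ many $s$-DNFs with $O(m^s)$ terms each.
\end{lem}

\begin{proof}
Discard the formulas $F_\x$ that have no term. A random assignment satisfies each of the others with probability at least $2^{-s}$. So the answer is yes if at least $2^sk$ remain. Otherwise replace $F_\x$ by $F_\x\vee\neg z_\x$ for a new variable $z_\x$, and require that at least $k$ of the $z_\x$ are true. Then apply Lemma~\ref{lem:sun} with $W=\emptyset$.
\end{proof}

We call such a system \emph{reduced}. By adding true formulas we may assume that $m$ exceeds any given constant. In particular, a reduced system has at most $m^{s+2}$ variables.

\section{Linear compression for MAX NP}\label{sec:linear}

Throughout this section and the next two, let $\Q\in\MNP$ have width $s$. A reduced system has many variables, but a solution needs the values of at most $sm$ of them. We therefore let few new variables describe an assignment to the old ones.

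\begin{defi}[Encoding]
A \emph{$d$-encoding} $E$ of a set $V$ of variables consists of a satisfiable set $\Gamma$ of clauses and a $d$-DNF $E_\lambda$ for every literal $\lambda$ over $V$, all on new variables. No assignment may satisfy $\Gamma$, $E_v$ and $E_{\neg v}$ together, for any $v\in V$. The \emph{order} of $E$ is $|\Gamma|$ plus the number of new variables. The encoding \emph{realizes} a partial assignment $T$ over $V$ if some assignment satisfies $\Gamma$ and all $E_\lambda$ with $\lambda\in T$.
\end{defi}

For an $s$-DNF $F$, let $F^E$ be obtained by substituting $E_\lambda$ for every literal $\lambda$ over $V$ and multiplying out. This is an $sd$-DNF, and it can be computed in polynomial time.

\begin{lem}\label{lem:subst}
Let $F_1,\dots,F_w$ be $s$-DNFs, and let $W$ be the set of their variables outside $V$.
\begin{enumerate}
\item If an assignment satisfies $\Gamma$ and all $F_i^E$, then some assignment with the same values on $W$ satisfies all $F_i$.
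\item If $\alpha$ satisfies all $F_i$, then there is a partial assignment $T$ over $V$ with $|T|\le sw$ and the following property. For every encoding $E$ that realizes $T$, some assignment that agrees with $\alpha$ on $W$ satisfies $\Gamma$ and all $F_i^E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), make $v\in V$ true exactly if $E_v$ is true. Then $\lambda$ is true whenever $E_\lambda$ is. For (2), pick a true term in each $F_i$ and let $T$ consist of their literals over $V$.
\end{proof}

Our encoding is a retrieval data structure. Its hash functions are stored in the new variables, so the reduction does not have to find them. We combine three known devices: hashing by a modulus~\cite{FKS}, storing values on the edges of a random forest~\cite{CHM}, and sharing random tables among small buckets~\cite{DR}.

\begin{lem}\label{lem:mod}
Any $\ell$ distinct numbers in $\{0,\dots,n-1\}$ are distinct modulo some positive integer $a\le\lceil\ell^2\log n\rceil+7$.
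\end{lem}

\begin{proof}
Let $P$ be this bound. The product of the positive differences is less than $2^P$, while $\operatorname{lcm}(1,\dots,P)\ge2^P$ for $P\ge7$~\cite{Nair}. So some $a\le P$ does not divide the product, and hence divides none of the differences.
\end{proof}

\begin{lem}\label{lem:forest}
Choose at most $\ell$ edges independently and uniformly between two classes of $2\ell$ vertices. With probability at least $2/3$ the resulting multigraph is a forest.
\end{lem}

\begin{proof}
In a cycle of length $2i$, consecutive edges alternately share their left and their right end. There are at most $\ell^{2i}$ sequences of $2i$ distinct edges, and each has this property with probability $(2\ell)^{-2i}$. Finally $\sum_{i\ge1}4^{-i}=1/3$.
\end{proof}

\begin{prop}\label{prop:linear}
Fix $c$. For sufficiently large $q$ and $|V|\le q^c$, one can compute in time polynomial in $q$ a $74$-encoding of $V$ of order $O(q)$ that realizes every partial assignment with at most $q$ literals.
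\end{prop}

\begin{proof}
We construct the encoding, describe how it is read, and show that it realizes every such partial assignment.

(I.) Identify $V$ with $\{0,\dots,|V|-1\}$, and put
\[\ell=\lceil q^{1/4}\rceil,\qquad B=\lceil q/\ell\rceil,\qquad P=\lceil12\ell^2\log\ell\rceil+7,\qquad J=\lceil\log q\rceil.\]
A \emph{word} is a nonnegative integer below $\ell^{12}$, written with $12$ digits in base $\ell$. Each digit is stored in $\ell$ variables, and $\Gamma$ requires exactly one of them to be true. So a word costs $O(\ell)$ variables and clauses, and a term of $12$ literals says that it has a given value. We introduce the words
\[a_0,\qquad\beta_0,\dots,\beta_B,\qquad a_j,\,o_j\ \ (j\in[B]),\qquad t_{o,\varphi}\ \ (o\in[J],\ 0\le\varphi<P),\]
and single variables $y_{j,u}$, $y'_{j,u}$ for $j\in[B]$ and $u\in[2\ell]$. In addition, $\Gamma$ requires $\beta_0\le\dots\le\beta_B$, at a cost of $O(\ell)$ gates per comparison. Since $JP=O(q^{1/2}\log^2q)$, there are $O(q/\ell)$ words, and the order is $O(q)$.

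(II.) Given an assignment that satisfies $\Gamma$, we decode $v\in V$ as follows.
\begin{enumerate}
\item Compute $v'=v\bmod a_0$ and find $j$ with $\beta_{j-1}\le v'<\beta_j$.
\item Compute $\varphi=v'\bmod a_j$ and read $t_{o_j,\varphi}$ as the number of a pair $(u,u')\in[2\ell]^2$.
\item Return $y_{j,u}\oplus y'_{j,u'}$.
\end{enumerate}
Nothing is returned if a modulus is zero, if no such $j$ exists, or if an index is out of range. There is at most one $j$, because the $\beta_j$ are sorted. Once $j$ is fixed, the outcome depends on six words and two further variables. Let $E_v$ be the disjunction, over all $j$ and all values of these six words and two variables that lead to the outcome $1$, of the terms asserting these values. Define $E_{\neg v}$ in the same way for the outcome $0$. These formulas have polynomially many terms, each with $6\cdot12+2=74$ literals. They exclude each other under $\Gamma$.

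(III.) Let $|T|\le q$. By Lemma~\ref{lem:mod} there is an $a_0<q^3\le\ell^{12}$ modulo which the variables of $T$ are distinct. Choose $0=\beta_0\le\dots\le\beta_B=a_0$ so that each interval $[\beta_{j-1},\beta_j)$ contains at most $\ell$ of their residues. By the same lemma there is an $a_j\le P$ modulo which the residues in interval $j$ are distinct.

Now fill all words $t_{o,\varphi}$ with independent uniform pairs. For fixed $j$ and $o$, the variables of $T$ in interval $j$ read distinct entries of table $o$. By Lemma~\ref{lem:forest} these entries form a forest with probability at least $2/3$. Since $B\cdot3^{-J}<1$, there is a filling in which every $j$ has such a table, and we let $o_j$ be its index. On a forest, any prescribed sums modulo $2$ along the edges can be attained by labeling the vertices from the roots outwards. So we can set $y_{j,u}$ and $y'_{j,u}$ such that every variable of $T$ is decoded to its value in $T$.
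\end{proof}

\begin{thm}\label{thm:linear}
Let $\Q\in\MNP$ have width $s$. Then $\pQ$ admits a deterministic compression into \MD{74s} of order $O(k)$.
\end{thm}

\begin{proof}
Compute a reduced system $F_1,\dots,F_m$ by Lemma~\ref{lem:normal}. Encode all its variables by Proposition~\ref{prop:linear} with $q=sm$. Output the system consisting of $\Gamma$ and $F_1^E,\dots,F_m^E$. It has order $O(m)=O(k)$, and it is equivalent to the input by Lemma~\ref{lem:subst}.
\end{proof}

\begin{remark}
We have not optimized the constant $74$. With one-sided error it can be replaced by $2$: give each variable a random edge as in Lemma~\ref{lem:forest}, with $\ell$ a power of two in $[q,2q)$, and encode it as the sum modulo $2$ of the two ends.
\end{remark}

\section{Near-linear kernelization at the same width}\label{sec:width}

To keep the width we need $1$-encodings, in which a literal is replaced by a plain disjunction. We obtain them from trees that generalize the two-level hashing of~\cite{SX}.

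\begin{defi}[Scheme]
A \emph{scheme} on $V$ is a rooted tree whose nodes carry subsets of $V$, the root carrying $V$. Each inner node is either a \emph{split}, whose set is partitioned among its children (empty parts are allowed), or a \emph{choice}, whose children all carry its own set. Each leaf also carries a truth value. A \emph{selection} is a set of nodes that is closed under taking parents and contains at most one child of each choice. The scheme \emph{realizes} $T$ if some selection contains, for each variable $v$ of $T$, a leaf that carries $v$ and the value of $v$ in $T$.
\end{defi}

A choice realizes $T$ if one of its children does. A split realizes $T$ if each child realizes the corresponding part of $T$. A \emph{separator} is a split each of whose children is a choice between two leaves with different truth values. It realizes every $T$ whose variables lie in distinct parts.

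\begin{lem}\label{lem:scheme}
A scheme with $N$ nodes yields a $1$-encoding of order $O(N)$ that realizes every partial assignment realized by the scheme.
\end{lem}

\begin{proof}
Take a variable for each node, and let $\Gamma$ say that the true nodes form a selection. Let $E_v$ and $E_{\neg v}$ be the disjunctions of the leaves that carry $v$ and the value $1$, respectively $0$. The lowest common ancestor of two distinct leaves in a selection is a split, so their sets are disjoint. Hence $E_v$ and $E_{\neg v}$ exclude each other.
\end{proof}

\begin{prop}\label{prop:random}
For $q\ge4$ one can sample in time polynomial in $q$ and $|V|$ a scheme on $V$ with $O(q\log q)$ nodes that realizes any fixed $T$ with $|T|\le q$ with probability at least $3/4$.
\end{prop}

\begin{proof}
A \emph{random split} sends the variables to its children independently and uniformly. Put $c_j=4^j(1+1/j)$ and $\gamma_j=2^{-2^j}/8$. Fix $j_0\ge2$ such that $\exp(-4^{j-2}/j^4)\le\gamma_j/8$ for all $j>j_0$. For $j\ge j_0$ we construct random \emph{$j$-schemes} with $O(8^j)$ nodes that fail to realize a fixed $T$ with $|T|\le c_j$ with probability at most $\gamma_j$.

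A $j_0$-scheme is a random separator whose number of parts is a sufficiently large constant power of two. For $j>j_0$, a $j$-scheme is a random split into four parts, each of which is a choice between two independent $(j-1)$-schemes. The number of nodes satisfies $N_j=8N_{j-1}+5$.

A fixed part receives at most $c_j/4$ variables of $T$ in expectation. We have $c_{j-1}-c_j/4\ge4^{j-1}/j^2$ and $|T|\le2\cdot4^j$. By Hoeffding's inequality, the part receives more than $c_{j-1}$ variables with probability at most $\exp(-4^{j-2}/j^4)\le\gamma_j/8$. Otherwise both of its $(j-1)$-schemes fail with probability at most $\gamma_{j-1}^2=\gamma_j/8$. A union bound over the four parts gives failure probability at most $\gamma_j$.

Now let $j=\max\{j_0,\lceil\log\log q\rceil\}$, so that $\gamma_j\le1/(8q)$. Let $B\ge1$ be the least power of two with $B\ge6q/4^j$; then $B\le q$. Our scheme is a random split into $B$ parts with a $j$-scheme on each. A fixed part receives at least $4^j$ variables of $T$ with probability at most
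\[\binom{q}{4^j}B^{-4^j}\le(e/6)^{4^j}\le2^{-4^j}\le\gamma_j.\]
So the scheme fails with probability at most $2B\gamma_j\le1/4$. It has $O(B\,8^j)=O(q\,2^j+8^j)=O(q\log q)$ nodes.
\end{proof}

Without randomness we try several schemes and let the output instance pick one. The next lemma does this cheaply by spreading the index over all $s+1$ positions of a formula and its term, in the spirit of the compositions in~\cite{DvM,DM}.

\begin{lem}\label{lem:or}
Given $t$ systems of $s$-DNFs, each of order at most $N$, one can compute in polynomial time a system of $s$-DNFs of order $O(Nt^{1/(s+1)})$ that is satisfiable if and only if one of them is.
\end{lem}

\begin{proof}
Let $R=\lceil t^{1/(s+1)}\rceil$. After repeating systems, we index them by the tuples $p=(p_0,\dots,p_s)\in[R]^{s+1}$. We may assume that they all use the same $N$ variables and that system $p$ consists of formulas $F_{p,1},\dots,F_{p,N}$. Write each term as a sequence of exactly $s$ entries, padding with the constant true.

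For $0\le j\le s$ introduce variables $y_{j,r}$, $r\in[R]$, exactly one of which must be true. For $j\in[s]$, $r\in[R]$, and each of the $2N+1$ possible entries $\lambda$, introduce a variable $y_{j,r,\lambda}$ together with clauses saying that it implies $y_{j,r}$ and $\lambda$. For $p_0\in[R]$ and $i\in[N]$ add the $s$-DNF
\[\neg y_{0,p_0}\ \vee\bigvee_{p_1,\dots,p_s}\ \bigvee_{(\lambda_1,\dots,\lambda_s)\in F_{p,i}}y_{1,p_1,\lambda_1}\wedge\dots\wedge y_{s,p_s,\lambda_s}.\]
The order is $O(NR)$. In a solution, the variables $y_{j,r}$ determine one tuple $p$, and the displayed formulas force a true term in every $F_{p,i}$. Conversely, a solution of system $p$ extends by selecting $p$ and setting $y_{j,r,\lambda}=y_{j,r}\wedge\lambda$.
\end{proof}

We use the extractors of Guruswami, Umans and Vadhan~\cite{GUV}. For all $n\ge2r>0$ there is a polynomial-time map $\Ext\colon\{0,1\}^n\times\{0,1\}^{O(\log n)}\to\{0,1\}^r$ with the following property. If the first argument has min-entropy at least $2r$ and the second is uniform and independent, then the output is within statistical distance $1/4$ of uniform. Consequently, for any set containing at least half of $\{0,1\}^r$, there are fewer than $2^{2r}$ strings $\sigma$ for which the list $\Ext(\sigma,\cdot)$ misses that set.

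The following construction splits gradually, as in~\cite{CRSW}. It uses the same string $\sigma$ on every level, a device familiar from space-bounded derandomization~\cite{SZ}.

\begin{prop}\label{prop:det}
Fix integers $c\ge1$ and $h\ge2$. For $q\ge2$ and $|V|\le q^c$, one can compute in time polynomial in $q$ a list of $O(q^4)$ schemes on $V$, each with $q^{1+3/h}\log^{O(1)}q$ nodes, such that every $T$ with $|T|\le q$ is realized by one of them.
\end{prop}

\begin{proof}
Let $K$ be the power of two with $q^{1/h}\le K<2q^{1/h}$. Identify the variables with distinct polynomials of degree less than $ch$ over $\mathbb F_{K^2}$. Consider the $K^4$ hash functions $v\mapsto\phi(v(a))$, where $a\in\mathbb F_{K^2}$ and $\phi\colon\mathbb F_{K^2}\to\mathbb F_K$ is $\mathbb F_K$-linear. Two distinct variables collide under a random one of them with probability at most $1/K+ch/K^2$. A fiber of a hash function is empty, or equals $V$, or is determined by $a$ and an affine line in $\mathbb F_{K^2}$. So there are at most $K^3(K+1)+2\le2K^4$ distinct fibers.

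Let $X\subseteq V$ and $|X|\le L$, where $L\ge K^2$. If a random hash function maps $x_b$ elements of $X$ to $b$, then
\[\Ex\sum_b\Bigl(x_b-\frac{|X|}K\Bigr)^2=\Ex\sum_bx_b^2-\frac{|X|^2}K\le|X|+\frac{ch|X|^2}{K^2}\le(ch+1)\frac{L^2}{K^2}.\]
Put $C=1+\sqrt{2ch+2}$. By Markov's inequality, at least half of the functions satisfy $x_b\le CL/K$ for all $b$. We call them \emph{good} for $(X,L)$.

Put $L_i=C^iK^{h-i}$ and $Z=2(2K^4)^{h-2}$. Take the extractor with $2^r=K^4$ and $2^n=ZK^8=O(q^4)$. Each string $\sigma\in\{0,1\}^n$ gives a list of $D=\log^{O(1)}q$ hash functions, and we build one scheme for each $\sigma$. It begins with $h-1$ rounds. A round is a choice among the $D$ functions, followed by a split into the $K$ fibers of the chosen function. After the last round comes a choice among the $O(L_{h-1}^2\log q)$ moduli that Lemma~\ref{lem:mod} provides for sets of at most $L_{h-1}$ variables, each followed by the separator given by the residues. Since $L_{h-1}=O(K)$, the number of nodes is
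\[O\bigl((DK)^{h-1}K^4\log^2q\bigr)=q^{1+3/h}\log^{O(1)}q.\]

Fix $T$. For $0\le i\le h-2$, an \emph{$i$-cell} is a set of size at most $L_i$ that is the intersection of the variable set of $T$ with $i$ fibers. Note that $L_i\ge K^2$. Over all $i$ there are at most $Z$ cells. For each $i$-cell $X$, fewer than $K^8$ strings give a list without a function that is good for $(X,L_i)$. Since $2^n=ZK^8$, some $\sigma$ gives a list with a good function for every cell.

The variable set of $T$ is a $0$-cell, and a good function splits an $i$-cell into sets of size at most $L_{i+1}$. So in the scheme for $\sigma$ we can choose a good function at every choice that we reach. After $h-1$ rounds each part has at most $L_{h-1}$ variables of $T$, and one of the separators realizes it.
\end{proof}

For small $s$ it is better to look up one term of each formula explicitly.

\begin{lem}\label{lem:lookup}
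A reduced system of $m$ many $s$-DNFs can be transformed in polynomial time into an equivalent system of $s$-DNFs of order $O(m^{1+s/(s+1)}\log m)$.
\end{lem}

\begin{proof}
We may assume that every formula has a term and that no term is empty. Choose $R=O(m^{s/(s+1)})$ so that the terms of formula $i$ can be listed, with repetitions, as $\tau_{i,p}$ for $p=(p_0,\dots,p_s)\in[R]^{s+1}$. Describe a term by a sequence of exactly $s$ literals, repeating literals if necessary. Write each literal as the index of its variable followed by its sign. A description has $O(\log m)$ bits.

For each $i$ and each $0\le j\le s$, introduce variables $y_{i,j,r}$, $r\in[R]$, exactly one of which must be true. They select a tuple $p$ for formula $i$. Also introduce a variable $e_{i,u}$ for each bit position $u$. For all $i$, $u$, $p_0$ and $b\in\{0,1\}$, add the $s$-DNF
\[\neg y_{i,0,p_0}\ \vee\ (e_{i,u}\ne b)\ \vee\bigvee_{\substack{p_1,\dots,p_s:\\ \text{bit $u$ of $\tau_{i,p}$ is $b$}}}y_{i,1,p_1}\wedge\dots\wedge y_{i,s,p_s}.\]
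These $O(mR\log m)$ formulas hold exactly if, for each $i$, the variables $e_{i,u}$ describe the selected term. The original system is satisfiable exactly if the terms can be selected without a complementary pair of literals. A circuit with $O(m\log^3m)$ gates checks this condition by sorting the $sm$ literals with Batcher's network~\cite{Batcher} and comparing neighbors.
\end{proof}

\begin{thm}\label{thm:width}
Let $\Q\in\MNP$ have width $s$ and let $\eps>0$. Then $\pQ$ admits compressions into \MD{s}
\begin{enumerate}
\item[(a)] of order $O(k\log k)$, with one-sided error, and
\item[(b)] of order $O(k^{1+\min\{s,4\}/(s+1)+\eps})$, deterministically.
\end{enumerate}
In particular, \MD{s} admits kernelizations with these bounds.
\end{thm}

\begin{proof}
Compute a reduced system with $m=O(k)$ formulas and put $q=sm$.

For (a), sample a scheme by Proposition~\ref{prop:random}, turn it into a $1$-encoding by Lemma~\ref{lem:scheme}, and substitute. By Lemma~\ref{lem:subst}(1), an unsatisfiable system stays unsatisfiable. For a satisfiable system, the partial assignment $T$ of Lemma~\ref{lem:subst}(2) is fixed before the scheme is sampled. So the output is satisfiable with probability at least $3/4$.

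For (b) with $s\le4$, apply Lemma~\ref{lem:lookup}. For $s>4$, apply Proposition~\ref{prop:det} with $h>3/\eps$ and substitute each scheme in turn. This gives $O(k^4)$ systems of order $O(k^{1+\eps})$. By Lemma~\ref{lem:subst}, one of them is satisfiable if and only if the input is a yes-instance. Combine them by Lemma~\ref{lem:or}.
\end{proof}

\section{Kernelization for MAX NP above the guarantee}\label{sec:above}

With probabilities taken over a uniformly random assignment, put
\[p_\x=\max_\y\Pr[\psi_{\x,\y}],\qquad g(\A)=\sum_\x p_\x,\qquad\kappa=\max\{1,\lceil k-g(\A)\rceil\}.\]
The number $g(\A)$ is computable in polynomial time, and $\opt_\Q(\A)\ge g(\A)$~\cite{PY}. For \textsc{Max Sat} with nonempty, nontautological clauses it is half the number of clauses. For problems in \MSNP{} it is the average value of an assignment. We now decide whether $\opt_\Q(\A)\ge k$ with parameter $\kappa$.

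In the next lemma truth values are $\pm1$, and $f=\sum_If_I\chi_I$ is a multilinear polynomial with monomials $\chi_I$. The two bounds are known~\cite{Alon,KW,Lin}; we include a proof of the form that we use.

\begin{lem}\label{lem:poly}
For every $c$ there is a constant $a_c$ with the following property. If $f$ has integer coefficients and degree at most $c$, and $\Delta=\max f-\Ex f$, then $f$ depends on at most $a_c\Delta$ variables, and $\sum_{I\neq\emptyset}|f_I|\le4\cdot9^c\Delta^2$.
\end{lem}

\begin{proof}
We prove the first bound by induction, starting with $a_0=0$. Let $f$ depend on $n$ variables. Take a maximal family of pairwise disjoint monomials of $f$ of degree $c$, say $r$ of them, and let $U$ be the set of their variables. Choose a point uniformly, subject to each of these monomials having the sign of its coefficient. Every other nonconstant monomial of $f$ then has mean zero, since it is not a product of chosen ones. Hence $\Delta\ge r$.

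Next fix the variables in $U$ uniformly at random. By maximality, the restriction $f'$ has degree less than $c$. A nonzero multilinear polynomial of degree at most $c$ is nonzero with probability at least $2^{-c}$. Applying this to a coefficient of $f'$ shows that each variable of $f$ outside $U$ occurs in $f'$ with probability at least $2^{-c}$. The expectation of $\max f'-\Ex f'$ is at most $\Delta$. By induction, $2^{-c}(n-cr)\le a_{c-1}\Delta$, so we can take $a_c=c+2^ca_{c-1}$.

For the second bound assume $\Ex f=0$. Then $\|f\|_1=2\,\Ex\max\{f,0\}\le2\Delta$. Bonami's inequality $\|f\|_4\le3^{c/2}\|f\|_2$ (see~\cite{OD}) and H\"older's inequality give $\|f\|_2\le3^c\|f\|_1$. As the coefficients are integers, $\sum|f_I|\le\sum f_I^2=\|f\|_2^2\le4\cdot9^c\Delta^2$.
\end{proof}

\begin{prop}\label{prop:above}
In polynomial time one can either decide $(\A,k)$ or compute an equivalent instance of \MD{s} that consists of
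\begin{enumerate}
\item $O(\kappa^2)$ clauses of bounded length on a set $W$ of $O(\kappa)$ variables, and
\item $O(\kappa)$ further $s$-DNFs with $O(\kappa^s)$ terms each.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c\ge s$ bound the number of occurrences of solution relations in $\psi$. For each $\x$, let $G_\x$ be a formula $\psi_{\x,\y}$ with probability $p_\x$. It has at most $c$ variables and implies $F_\x$. Call $\x$ \emph{narrow} if every term of $F_\x$ implies $G_\x$, and \emph{wide} otherwise. This can be tested in polynomial time, and $F_\x$ is equivalent to $G_\x$ for narrow $\x$.

If $\x$ is wide, then some assignment to at most $c+s$ variables satisfies a term of $F_\x$ and falsifies $G_\x$. Thus $\Pr[F_\x]\ge p_\x+4^{-c}$. If there are at least $4^c\kappa$ wide tuples, then a random assignment has expected value at least $g(\A)+\kappa\ge k$, and we answer yes. So assume that their number $w_0$ is less than $4^c\kappa$.

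Regard the formulas as $0/1$-valued functions and put
\[f=2^c\sum_{\x\text{ narrow}}(G_\x-p_\x),\qquad\theta=2^c\Bigl(k-\sum_{\x\text{ narrow}}p_\x\Bigr).\]
The polynomial $f$ has integer coefficients, degree at most $c$, and mean zero. The number $\theta$ is an integer and is at most $\theta_0=2^c(\kappa+w_0)=O(\kappa)$. We have a yes-instance if and only if some assignment satisfies
\begin{equation}\label{eq:obj}
f+2^c\sum_{\x\text{ wide}}F_\x\ge\theta.
\end{equation}
If $f$ violates one of the bounds of Lemma~\ref{lem:poly} with $\theta_0$ in place of $\Delta$, then $\max f>\theta_0$ and we answer yes. Otherwise the set $W$ of variables of $f$ has size $O(\kappa)$, and $\sum|f_I|=O(\kappa^2)$.

Following~\cite{Alon}, we express $f$ by clauses. For each $I$ with $f_I\ne0$, take the $2^{|I|-1}$ clauses that each exclude one assignment on $I$ with $f_I\chi_I<0$, and take $2|f_I|$ copies of each. The number of these clauses that are satisfied is $f_I\chi_I+(2^{|I|}-1)|f_I|$. Add $2^c$ copies of $F_\x$ for every wide $\x$. The number of satisfied formulas now differs from the left side of~\eqref{eq:obj} by a known constant, and we set the threshold accordingly. Finally, apply Lemma~\ref{lem:sun} to $W$ and the copies of the wide formulas.
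\end{proof}

\begin{thm}\label{thm:above}
Let $\Q\in\MNP$ have width $s$. With parameter $\kappa$, deciding $\opt_\Q(\A)\ge k$ admits deterministic compressions of polynomial size
\begin{enumerate}
\item[(a)] into \MD{s} with $O(\kappa^{s+1})$ occurrences of literals,
\item[(b)] into \MD{74s} with $O(\kappa)$ variables and $O(\kappa^2)$ formulas, and
\item[(c)] into \textsc{Max Sat} with $O(\kappa\log\kappa)$ variables.
\end{enumerate}
If the decision version of $\Q$ is $\mathrm{NP}$-hard, then it admits a polynomial kernelization with parameter $\kappa$.
\end{thm}

\begin{proof}
Part (a) is Proposition~\ref{prop:above}. Composing it with a polynomial-time reduction back to $\Q$ gives the last statement.

For (b) and (c), let $F_1,\dots,F_w$ be the formulas in item (2) of the proposition. We replace them by $w$ new formulas and introduce a set $\Gamma$ of clauses that can be satisfied, whatever the values on $W$, by setting new variables only. We add $w+1$ copies of each clause of $\Gamma$ and raise the threshold by $(w+1)|\Gamma|$. If an assignment violates $\Gamma$, then repairing it gains at least $w+1$ formulas and loses at most $w$. So we need only consider assignments that satisfy $\Gamma$.

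For (b), encode the $O(\kappa^{s+1})$ variables outside $W$ by Proposition~\ref{prop:linear}, with $q=\Theta(\kappa)$ and $q\ge sw$. Replace each $F_i$ by $F_i^E$. Equivalence follows from Lemma~\ref{lem:subst}, applied to the formulas that a given assignment satisfies.

For (c), replace $F_i$ by a unit clause $z_i$. Give $F_i$ a pointer of $O(\log\kappa)$ bits, and map the values of the pointer onto the terms of $F_i$. Call a term \emph{active} if $z_i$ is true and the pointer shows it. Let $\Gamma$ say that the literals over $W$ in an active term are true, and that no two active terms contain complementary literals. This takes polynomially many clauses, and setting all $z_i$ to false satisfies them. For fixed values on $W$, a set of variables $z_i$ can be made true under $\Gamma$ exactly if the corresponding formulas $F_i$ can be satisfied together.
\end{proof}

\begin{remark}
The guarantee can be raised further. Replacing $\psi$ by the disjunction of $r$ copies with separate tuples $\y_1,\dots,\y_r$ changes neither the problem nor its width. So for each fixed $r$ the theorem holds above $\sum_\x\max\Pr[\psi_{\x,\y_1}\vee\dots\vee\psi_{\x,\y_r}]$. Unless $\mathrm P=\mathrm{NP}$, it fails above the true average $\sum_\x\Pr[F_\x]$, because that parameterization of \textsc{Max Sat} is para-NP-complete~\cite{AA}.
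\end{remark}

\section{Lower bounds for MAX NP}\label{sec:lower}

We rely on a theorem of Drucker~\cite{Drucker}, as formulated in~\cite[Theorem 1]{Dell}. Suppose that a randomized polynomial-time algorithm maps any $t$ instances of $3$-\textsc{Sat} of length $n$ to a string of length $t^{1-\delta}n^{O(1)}$, where $\delta>0$ is fixed. Suppose also that, with probability at least $2/3$, this string lies in some fixed language exactly if one of the instances is satisfiable. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\begin{thm}\label{thm:lower}
Let $s\ge1$ and $0<\eps<1$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the following hold, even for randomized algorithms with error at most $1/3$.
\begin{enumerate}
\item[(a)] \MD{s} has no compression to $O(k^{s+1-\eps})$ bits, and no kernelization of order $O(k^{1-\eps})$.
\item[(b)] There is a problem $\Q_s\in\MNP$ of width $s$ whose standard parameterization has no kernelization with a base set of $O(k^{s+1-\eps})$ elements.
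\end{enumerate}
\end{thm}

\begin{proof}
(a) An instance of $3$-\textsc{Sat} of length $n$ is a system of order $O(n)$. Lemma~\ref{lem:or} combines $t$ of them into an instance of \MD{s} with $k=O(nt^{1/(s+1)})$. Compressing it gives $O(n^{s+1}t^{1-\eps/(s+1)})$ bits, and Drucker's theorem applies. The second claim follows because order $N$ means $O(N^{s+1})$ bits.

(b) We give each term an element of its own, as Sheng and Xiao~\cite{SX} do with sets in their lower bound for kernels that only delete. To cover arbitrary kernels, we also make all dense structures trivial.

The vocabulary has binary relations $M,L_0,\dots,L_s$ and unary relations $U_1,\dots,U_s$. Call a structure \emph{regular} if $M$ is an equivalence relation and every set $\{v:L_j(y,v)\}$ is empty or an $M$-class. Regularity is expressed by a universal sentence without equality. So its negation has the form $(\exists\y)\,\beta(\y)$, with $\beta$ quantifier-free and in disjunctive normal form. Write $X^1=X$ and $X^0=\neg X$, let $S$ be unary, and define $\Q_s$ by
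\[\psi(x,\y,S)=\beta(\y)\ \vee\bigvee_{\sigma\in\{0,1\}^s}\Bigl(L_0(y_0,x)\wedge\bigwedge_{j=1}^s\bigl(L_j(y_0,y_j)\wedge U_j^{\sigma_j}(y_0)\wedge S^{\sigma_j}(y_j)\bigr)\Bigr).\]
This formula has width $s$. An irregular structure has optimum $|A|$. A regular structure with $N$ elements can be written with $O(N\log N)$ bits: for each element, list its class, the classes of its $L_j$-successors, and its unary relations.

Given an instance of \MD{s}, replace any empty term by $v\vee\neg v$, and pad all terms to length $s$ by repeating literals. Create an element for each formula, each variable, and each occurrence of a term. Let $M$ be equality. Let $L_0$ link a term to its formula, let $L_j$ link it to its $j$-th variable, and let $U_j$ record the sign of that variable. The structure is regular and has the same optimum as the instance.

Now apply a kernelization as in (b). If its output is irregular, or if the new threshold exceeds the number of elements, then we know the answer. Otherwise we write the output with $O(k^{s+1-\eps}\log k)$ bits, which contradicts (a).
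\end{proof}

Since $\kappa\le k$ for $k\ge1$, part (a) also shows that the exponent in Theorem~\ref{thm:above}(a) is optimal.

\section{Conclusion}\label{sec:concl}

The exponent $s+1$ in Kratsch's theorem is the right one for the number of bits, and for the number of elements if each problem must be mapped to itself. It is not needed for the number of Boolean variables and constraints. Linearly many suffice if the width may grow by a constant factor, and $O(k\log k)$ suffice at the same width with one-sided error. The bounds on size and on variables persist above the approximation guarantee.

Two questions remain open for $s\ge2$. Does \MD{s} have a deterministic kernelization of order $k^{1+o(1)}$? Does it have one of order $O(k)$, even with randomness? Our results give no new bound for \MINF. There the encoding must certify the size of a solution and not only its consistency, and the construction of Section~\ref{sec:linear} does not do that.

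\end{document}
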